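\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\PVI}{$\text{P}_{\text{VI}}$}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nobreak\smallskip}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Icosahedral Painlev\'e curves by hand]
{The non-hyperelliptic icosahedral Painlev\'e curves by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, needing no machine computation, of Boalch's theorem on
the two non-hyperelliptic icosahedral Painlev\'e curves. Both curves are
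obtained from one symmetric formula by extracting two square roots.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic solution $y(t)$ of the sixth Painlev\'e equation \PVI\ becomes
single valued on the smooth projective curve with function field $\IC(y,t)$.
This is its Painlev\'e curve, a notion going back to Hitchin \cite{Hit}. The
solution is called icosahedral if, up to Okamoto's transformations, it governs
the deformation of a Fuchsian system with binary icosahedral monodromy group.

Boalch showed in \cite{icosa} that there are $52$ classes of such solutions, and
found the number of branches and the genus of each from the braid group action.
In \cite{ipc} he determined the curves of genus greater than one. The
non-hyperelliptic ones are reached there by two successive quadratic
transformations \cite{Kit,RGT}, with a reparameterisation in between. Plane
models are then found by computing holomorphic one-forms. The verifications are
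left to direct calculation, and in genus seven the inverse birational map is
supplied in a computer file. Vid\=unas and Kitaev \cite{VK} found the same
solutions independently, again by quadratic transformations. They reappear in
the classification of Lisovyy and Tykhyy \cite{LT}, and Conte \cite{Conte} has
shortened the formulae while keeping the two-step construction.

Our aim is a proof in which every line can be checked by hand. The idea is never
to break the symmetry between the poles $0,1,t$. We replace the two quadratic
steps by the quartic transformation of Tsuda, Okamoto and Sakai \cite{TOS},
which in suitable coordinates is just
$$(x_1:x_2:x_3)\longmapsto(x_1^2:x_2^2:x_3^2).$$
It sends the solutions we want to the three icosahedral solutions of Dubrovin
and Mazzocco \cite{Dub,DM}. The main new observation is that these have a very
small symmetric description on the curves
$$a+b+c=2,\qquad \frac1a+\frac1b+\frac1c=\eps\qquad(\eps=0\text{ or }2),$$
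from which the square roots can be read off. The classification in \cite{DM}
(which is also used in \cite{icosa}) and a degree count then identify the
function fields. No large solution has to be expanded or substituted into \PVI,
and no one-forms are needed.

The result is the theorem of \cite{ipc}, with its last assertion spelt out.

\begin{plainthm}
Exactly two icosahedral Painlev\'e curves are not hyperelliptic.

\smallskip
\noindent{\rm(1)} One has genus three, carries two inequivalent solutions, and
is isomorphic to the smooth plane quartic
\begin{equation}\label{quartic}
5(p^4+q^4)+6(p^2q^2+p^2+q^2)+1=0.
\end{equation}

\noindent{\rm(2)} The other has genus seven and is birational over $\IQ$ to the
octic
\begin{equation}\label{octic}
\begin{split}
9(p^6q^2+p^2q^6)+18p^4q^4&+4(p^6+q^6)+26(p^4q^2+p^2q^4)\\
&+8(p^4+q^4)+57p^2q^2+20(p^2+q^2)+16=0,
\end{split}
\end{equation}
all of whose singularities in $\IP^2$ are double points.

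\smallskip
\noindent{\rm(3)} On both curves the dihedral group of order eight generated by
$(p,q)\mapsto(-p,q)$ and $(p,q)\mapsto(q,p)$ corresponds to Okamoto symmetries
of the solutions, the two generators giving respectively
\begin{equation}\label{gens}
(y,t)\mapsto(1-y,1-t),\qquad (y,t)\mapsto\Bigl(\frac{y-t}{y-1},t\Bigr).
\end{equation}
On the octic the second generator is the stated symmetry composed with an
involution $\iota$ which fixes $t$, and so only permutes the branches of $y(t)$.
\end{plainthm}

In \cite{ipc} the correspondence in (3) is written out only for the quartic, and
$\iota$ is not mentioned. We will see in Remark \ref{rmk:iota} that $\iota$
cannot be omitted, so for the octic the assertion has to be read as above.

\section{Background}

We fix notation and state the two classification results to be used. Write
$\rP(k_0,k_1,k_t,k_\infty)$ for the equation
\begin{align*}
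y''={}&\frac12\Bigl(\frac1y+\frac1{y-1}+\frac1{y-t}\Bigr)(y')^2
-\Bigl(\frac1t+\frac1{t-1}+\frac1{y-t}\Bigr)y'\\
&+\frac{y(y-1)(y-t)}{2t^2(t-1)^2}
\Bigl(k_\infty^2-\frac{k_0^2\,t}{y^2}+\frac{k_1^2(t-1)}{(y-1)^2}
+\frac{(1-k_t^2)\,t(t-1)}{(y-t)^2}\Bigr),
\end{align*}
and put $\rP_\kappa=\rP(0,0,0,\kappa)$. The parameters of \cite{icosa,ipc} are
$\theta=(k_0,k_t,k_1,k_\infty+1)$.

We regard all the branches of an algebraic function as one solution. Their
number is $[\IC(y,t):\IC(t)]$. Solutions are \emph{equivalent} if they differ by
Okamoto's action \cite{Oka} of the affine Weyl group of type $F_4$. This action
is birational in $(y,y',t)$, and for the solutions considered here it changes
neither the curve nor the number of branches. Statements over $\IQ$ refer to the
field $\IQ(y,t)$. A curve is \emph{hyperelliptic} if it has a map of degree two
to $\IP^1$, which includes all curves of genus at most two.

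\smallskip
{\bf(A)} (\cite[Table 1]{icosa}) \emph{Up to equivalence exactly four
icosahedral solutions have genus greater than two. Their data are in the first
four columns below.}
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
\text{number}&\text{branches}&\text{genus}&\theta&\text{equivalent equation}\\
\hline
49&36&3&(\frac12,\frac13,\frac13,\frac12)&\rP(k,0,0,k),\ \ k=1/6\\
50&40&3&(\frac12,\frac12,\frac12,\frac15)&\rP(k,k,k,k),\ \ k=3/20\\
51&40&3&(\frac12,\frac12,\frac12,\frac25)&\rP(k,k,k,k),\ \ k=1/20\\
52&72&7&(\frac12,\frac12,\frac12,\frac13)&\rP(k,k,k,k),\ \ k=1/12
\end{array}
$$
The last column comes from the Okamoto reflection in the hyperplane
$\theta_1+\theta_2+\theta_3=\theta_4$, and we will always use these
representatives. In the last three rows the only reflecting hyperplanes through
$(k,k,k,k+1)$ are six of the form $\theta_i-\theta_j\in\IZ$. So the stabiliser
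of the parameters is the group $S_4$ of fractional linear transformations
permuting the poles $0,1,t,\infty$. These are the \emph{Okamoto symmetries} of
the solution.

\smallskip
{\bf(B)} (\cite[\S1]{DM}) \emph{If $\kappa\notin\IZ$ then $\rP_\kappa$ has at
most one algebraic solution with more than four branches.}

\smallskip
Indeed, with $\kappa=2\mu-1$, Dubrovin and Mazzocco find five finite braid
orbits. Two give solutions with three or four branches. The other three give one
solution each, and occur for three different values of $\sin^2\pi\mu$.

Both (A) and (B) are statements about braid orbits. We will not take any
explicit solution or curve from the literature.

\section{Quartic and quadratic transformations}

In elliptic form the right-hand side of \PVI\ is a constant multiple of
$\sum k_i^2\,\wp'(z+\omega_i)$, summed over the four half periods \cite{Man}.
Since $\sum\wp'(z+\omega_i)=8\wp'(2z)$, doubling $z$ turns four equal parameters
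into a single one. Landen's isogeny does the same for two. In rational
coordinates this gives the following known transformations, which we quote in
the form recorded in \cite[\S1]{MV}.

\begin{prop}[\cite{Man,RGT,TOS}]\label{fold}
{\rm(i)} If $y(t)$ solves $\rP(k,k,k,k)$, then $Y(t)$ solves $\rP_{4k}$, where
$$Y=\frac{(y^2-t)^2}{4y(y-1)(y-t)}.$$
{\rm(ii)} If $y(t)$ solves $\rP(k,0,0,k)$, then $Y(T)$ solves $\rP_{2k}$, where
$$Y=\frac{(y+\tau)^2}{4\tau y},\qquad T=\frac{(1+\tau)^2}{4\tau},\qquad
\tau^2=t.$$
\end{prop}

We will use (i) in coordinates which make the Okamoto symmetries linear.

\begin{cor}\label{square}
Put $x_1=y^2-t$, $x_2=y^2-2y+t$ and $x_3=y^2-2ty+t$. Then in case {\rm(i)}
\begin{equation}\label{xy}
(Y:Y-1:Y-t)=(x_1^2:x_2^2:x_3^2),\qquad
y=\frac{x_1+x_3}{x_1-x_2},\qquad t=\frac{x_1^2-x_3^2}{x_1^2-x_2^2}.
\end{equation}
The group $S_4$ acts by the signed permutations of $(x_1:x_2:x_3)$. The two
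symmetries \eqref{gens} are $x_1\leftrightarrow x_2$ and $x_2\mapsto-x_2$.
\end{cor}

\begin{proof}
Everything is read off from
\begin{align*}
x_1+x_2&=2y(y-1),& x_1+x_3&=2y(y-t),& x_2+x_3&=2(y-1)(y-t),\\
x_1-x_2&=2(y-t),& x_1-x_3&=2t(y-1),& x_2-x_3&=2y(t-1).
\end{align*}
In particular $x_2\leftrightarrow x_3$ is $(y,t)\mapsto(y/t,1/t)$, which
together with \eqref{gens} generates $S_4$.
\end{proof}

Next we rewrite $\rP_\kappa$ itself without singling out any of $0,1,t$.

\begin{lem}\label{test}
Let $u_1,\dots,u_4$ be distinct functions of a variable $\lambda$, and let
$\partial=\Delta(\lambda)\,d/d\lambda$ with $\Delta\ne0$. Suppose that
$u_1,u_2,u_3$ solve the Riccati equation
$\partial u=R(u)=\alpha u^2+\beta u+\gamma$, and that $\alpha$ and
$g=\partial u_4-R(u_4)$ are nonzero functions of $\lambda$. Define $Y,t$ by
\begin{equation}\label{Yu}
(Y:Y-1:Y-t)=\Bigl(\frac1{u_1-u_4}:\frac1{u_2-u_4}:\frac1{u_3-u_4}\Bigr)
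\end{equation}
and put
$$S=\beta+\frac\alpha2\sum_{i=1}^4u_i,\qquad
W=\frac\alpha g\prod_{i=1}^3(u_4-u_i).$$
Then $t$ is not constant, and $Y(t)$ solves $\rP_\kappa$ if and only if
$\ \partial W-SW=\frac12(\kappa^2-1)g$.
\end{lem}

\begin{proof}
Put $X_i=1/(u_i-u_4)$ and $D=\partial/g$. We obtain a system of Halphen type,
\begin{equation}\label{halphen}
DX_i=X_i^2+mX_i+r\qquad(i=1,2,3),
\end{equation}
with $m=-(2\alpha u_4+\beta)/g$ and $r=-\alpha/g$. Here $W=r/(X_1X_2X_3)$, and
the stated condition reads
\begin{equation}\label{cond}
DW+\Bigl(m+\frac r2\sum\frac1{X_i}\Bigr)W=\frac{\kappa^2-1}2 .
\end{equation}
For any nonzero function $\rho$, both \eqref{halphen} and \eqref{cond} are
preserved by
$$(X_i,\,D,\,m,\,r,\,W)\longmapsto
(\rho X_i,\ \rho D,\ \rho m+D\rho,\ \rho^2r,\ W/\rho).$$
So we may assume $(X_1,X_2,X_3)=(Y,Y-1,Y-t)$. Then \eqref{halphen} says that
$$m=1-2Y,\qquad r=DY+Y(Y-1),\qquad Dt=t(1-t).$$
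Thus $t$ is not constant and $D=t(1-t)\,d/dt$. On multiplying by $X_1X_2X_3$ and
using \eqref{halphen}, condition \eqref{cond} becomes
$$Dr=(1-Y-t)\,r+\frac{r^2}2\sum\frac1{X_i}+\frac{\kappa^2-1}2X_1X_2X_3 .$$
Substituting for $r$ gives
$$D^2Y=\frac{(DY)^2}2\sum\frac1{X_i}
+\frac{t(t-1)}{Y-t}\Bigl(DY+\frac{Y(Y-1)}2\Bigr)+\frac{\kappa^2}2X_1X_2X_3,$$
which is $\rP_\kappa$ multiplied by $t^2(t-1)^2$.
\end{proof}

\section{Solutions}

The proof of the theorem takes three steps:

1) write down solutions of $\rP_{1/5}$, $\rP_{3/5}$ and $\rP_{1/3}$ and check
them with Lemma \ref{test};

2) extract square roots to get the function fields of solutions 50, 51 and 52;

3) read off the two plane models, and deduce that the curve of solution 49 is
hyperelliptic.

\heading{The 10 and 18 branch solutions.}

For $\eps=0,2$ let $E_\eps$ be the curve $ab+bc+ca=\eps\,abc$ in the plane
$a+b+c=2$, and put $\lambda=abc$. Thus $a,b,c$ are the roots of
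$z^3-2z^2+\eps\lambda z-\lambda$, so that
\begin{equation}\label{elim}
\lambda=\frac{c^2(2-c)}{\eps c-1},\qquad a+b=2-c,\qquad ab=\frac\lambda c .
\end{equation}
Hence $(a-b)^2$ equals $(2-c)(2+3c)$ on $E_0$ and $(c-2)(2c^2-c+2)/(2c-1)$ on
$E_2$. The curve $E_0$ is an irreducible conic and $E_2$ is an irreducible cubic
of genus one. Define
$$
\begin{array}{llll}
n=3\lambda+4,\quad&\zeta=n,&h(z)=1-z&\text{if }\eps=0,\\[2pt]
n=4\lambda-1,&\zeta=(\lambda-4)/n,\quad&h(z)=(1+z)(2-z)\quad&\text{if }\eps=2.
\end{array}
$$

\begin{prop}\label{seed}
By way of \eqref{Yu}, the functions $(u_1,\dots,u_4)=(a^2,b^2,c^2,\zeta)$ give a
solution of $\rP_{1/5}$ on $E_0$ and a solution of $\rP_{1/3}$ on $E_2$. On
$E_0$ their reciprocals give a solution of $\rP_{3/5}$. Each solution has at
least five branches, and $t$ has degree at most $10$ on $E_0$ and at most $18$
on $E_2$. Moreover
\begin{equation}\label{Yabc}
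(Y:Y-1:Y-t)=\Bigl(\frac{a^{2e}}{h(a)(b-c)^2}:\frac{b^{2e}}{h(b)(c-a)^2}:
\frac{c^{2e}}{h(c)(a-b)^2}\Bigr),
\end{equation}
where $e=0,1,-1$ for $\kappa=\frac15,\frac35,\frac13$ respectively.
\end{prop}

\begin{proof}
The squares $a^2,b^2,c^2$ are the roots of
$F(u)=u(u+\eps\lambda)^2-(2u+\lambda)^2$. The data for Lemma \ref{test} are as
follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\kappa=1/5&\kappa=3/5&\kappa=1/3\\ \hline
\Delta&\lambda(27\lambda+32)&\lambda(27\lambda+32)
 &\lambda(32\lambda^2-61\lambda+32)\\
\alpha&-12&-8\lambda&8\lambda-12\\
\beta&18\lambda+48&-18\lambda-48&48\lambda^2-94\lambda+48\\
\gamma&8\lambda&12&8\lambda-12\lambda^2\\ \hline
u_1+u_2+u_3&4&-4/\lambda&4-4\lambda\\
\prod(u_4-u_i)/\Delta&\lambda+1&-(\lambda+1)/(\lambda^2n^3)&-9(\lambda+1)/n^3\\
g/\Delta&5&-5/n^2&45/n^2\\
S/\Delta&0&-2(\lambda+2)/(\lambda n)&4/n\\
5W&-12(\lambda+1)&-8(\lambda+1)/(\lambda n)&-4(\lambda+1)(2\lambda-3)/n\\
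(\partial W-SW)/\Delta&-12/5&8/(5n^2)&-20/n^2
\end{array}
$$
In the first and third cases, comparing coefficients of $u$ gives
$$\Delta F_\lambda+RF_u=\bigl(3\alpha u+3\beta+\alpha(u_1+u_2+u_3)\bigr)F,$$
so the roots of $F$ satisfy $\partial u=R(u)$. The second Riccati equation is
the first rewritten for $1/u$. The lower part of the table follows by
substitution, row by row. It shows that $2(\partial W-SW)/g$ equals
$-\frac{24}{25}$, $-\frac{16}{25}$, $-\frac89$ respectively. This is
$\kappa^2-1$ in each case, so we have three solutions.

Next, \eqref{elim} gives the factorisation
\begin{equation}\label{factor}
\zeta-c^2=
\begin{cases}
(1-c)(a-b)^2&\text{on }E_0,\\
(1+c)(2c-1)(a-b)^2/n=h(c)\,c^2(a-b)^2/(\lambda n)&\text{on }E_2.
\end{cases}
\end{equation}
Together with its permutations this proves \eqref{Yabc}.

By \eqref{Yu}, $t$ is a cross-ratio of the $u_i$, so it is unchanged on taking
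reciprocals. Explicitly
\begin{equation}\label{tY}
t=\frac{(a^2-c^2)(\zeta-b^2)}{(a^2-b^2)(\zeta-c^2)},\qquad
Y=\frac{\zeta-b^2}{a^2-b^2},
\end{equation}
except that $Y$ has an extra factor $a^2/\zeta$ when $\kappa=3/5$. By
\eqref{factor}, $t$ is a ratio of quintics on the conic and of sextics on the
cubic. B\'ezout's theorem gives the bounds on its degree.

Finally, at the smooth point $(a,b,c)=(0,0,2)$ the functions $a$ and $a-b$ have
simple zeros, $a+b$ has a double zero, and $\zeta=4$. So $t$ has a pole of order
five there, and $Y$ a pole of order three or one. Thus a Puiseux expansion of
$Y$ begins with $t^{3/5}$ or $t^{1/5}$, and $Y$ has at least five branches.
\end{proof}

\heading{Square roots.}

Let $y$ be solution 51, 50 or 52. It has $N=40,40,72$ branches, and
$4k=\frac15,\frac35,\frac13$ respectively. Let $Y$ be the solution of $\rP_{4k}$
given by Proposition \ref{fold}(i). As $y$ has degree at most four over
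$\IC(Y,t)$, the solution $Y$ has at least $N/4>4$ branches. By (B) it is the
solution of Proposition \ref{seed}. Comparing \eqref{xy} with \eqref{Yabc}, we
can choose square roots $A,B,C$ of $h(a),h(b),h(c)$ such that
\begin{equation}\label{main}
(x_1:x_2:x_3)=\Bigl(\frac{a^e}{A(b-c)}:\frac{b^e}{B(c-a)}:
\frac{c^e}{C(a-b)}\Bigr).
\end{equation}
With \eqref{xy} this is a formula for all three solutions. It shows that
$\IQ(y,t)$ lies in the field $K=\IQ(a,b,c,A/C,B/C)$, and so
$$N=[\IC(y,t):\IC(t)]\le[\IQ(y,t):\IQ(t)]\le[K:\IQ(t)]
\le4\deg(t|_{E_\eps})\le N.$$
Equality holds throughout. Therefore
$$\IQ(y,t)=K,$$
and $K$ has degree four over $\IQ(a,b,c)$, even after extending scalars to
$\IC$. In particular, changing the signs of $A,B,C$ and permuting the pairs
$(a,A),(b,B),(c,C)$ defines automorphisms of $K$. By \eqref{main} they induce
the same signed permutations of $(x_1:x_2:x_3)$, so by Corollary \ref{square}
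they are the Okamoto symmetries. The two symmetries \eqref{gens} are
\begin{equation}\label{gens2}
(a,A)\leftrightarrow(b,B)\qquad\text{and}\qquad B\mapsto-B.
\end{equation}

\heading{10 branch genus zero $\Rightarrow$ 40 branch genus three.}

Solutions 50 and 51 both have $\eps=0$, and so have the same field $K$. Here
$A^2+B^2+C^2=1$, so $a=(B^2+C^2)/(A^2+B^2+C^2)$, and similarly for $b$ and $c$.
Hence $K=\IQ(A/C,B/C)$, and the equation $ab+bc+ca=0$ becomes
$$A^4+B^4+C^4+3(A^2B^2+B^2C^2+C^2A^2)=0.$$
This is a classical quartic, studied by Edge \cite{Edge}. At a singular point
the square of each nonzero coordinate would equal $3(A^2+B^2+C^2)$, and summing
these squares gives a contradiction. So the quartic is smooth, and hence not
hyperelliptic.

Putting $(A:B:C)=(q+p:q-p:1)$ gives \eqref{quartic}, and turns \eqref{gens2}
into $(p,q)\mapsto(-p,q)$ and $(p,q)\mapsto(q,p)$. This proves part (1) of the
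theorem, and part (3) for the quartic.

\heading{18 branch genus one $\Rightarrow$ 72 branch genus seven.}

Now $\eps=2$. From \eqref{elim} we find $A^2-B^2=(a-b)(c-1)$ and
$$A^2+B^2=\frac{(1+c)(7c-2-2c^2)}{2c-1},\qquad
A^2B^2=\frac{9c^2(3c-1-c^2)}{(2c-1)^2}.$$
So the element $\nu=(2c-1)AB/(3c)$ of $K$ satisfies $\nu^2=3c-1-c^2$. This conic
has the rational parameter $j=(c+1+2\nu)/(c-1)$, with
$$c=\frac{j^2+2j+5}{j^2-2j+5},\qquad \nu=\frac{j^2-5}{j^2-2j+5}.$$
Substituting, with $C^2=(1+c)(2-c)$, we get
\begin{equation}\label{even}
\frac{A^2+B^2}{C^2}=\frac{3j^4-14j^2+75}{(j^2-1)(j^2-25)},\qquad
\frac{2AB}{C^2}=\frac{3(j^2-5)(j^4+6j^2+25)}{(j^2+5)(j^2-1)(j^2-25)}.
\end{equation}
As for the quartic we take the difference and sum of $A$ and $B$, now rescaled:
\begin{equation}\label{pq}
p=(1+j)\,\frac{A-B}{2C},\qquad q=\Bigl(1-\frac5j\Bigr)\frac{A+B}{2C}.
\end{equation}
Subtracting and adding the two formulae \eqref{even} gives
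\begin{equation}\label{p2q2}
p^2=-\frac{(j+1)(j^2+15)}{2(j-1)(j^2+5)},\qquad
q^2=\frac{(j-5)(3j^2+5)}{2(j+5)(j^2+5)}.
\end{equation}

\smallskip\noindent\emph{The equation.}
Put $\sigma=p^2+q^2$ and $\ell=j-5/j$. Then \eqref{p2q2} yields
$$\sigma=\frac{\ell-12}{\ell+4},\qquad
p^2q^2=-\frac{(\ell-4)(3\ell^2+80)}{4(\ell+4)(\ell^2+20)}.$$
The first of these gives
$$\sigma+1=\frac{2(\ell-4)}{\ell+4},\quad
\sigma^2+\sigma+4=\frac{2(3\ell^2+80)}{(\ell+4)^2},\quad
9\sigma^2+14\sigma+41=\frac{64(\ell^2+20)}{(\ell+4)^2},$$
and therefore
\begin{equation}\label{short}
p^2q^2(9\sigma^2+14\sigma+41)+4(\sigma+1)(\sigma^2+\sigma+4)=0.
\end{equation}
Expanded, this is the octic \eqref{octic}.

\smallskip\noindent\emph{Birationality.}
As functions of $j$, $p^2$ and $\sigma$ have the coprime degrees three and two,
so $\IQ(p^2,q^2)=\IQ(j)$. Thus $\IQ(p,q)$ contains $c$, $A/C$, $B/C$ and
$a-b=(A^2-B^2)/(c-1)$, and so equals $K$. Since $[K:\IQ(c)]=8$, we have
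$[K:\IQ(j)]=4$. Hence $p$ and $q$ each have degree $4\cdot3/2=6$ on the curve,
and the irreducible relation between them has degree six in each variable. It
divides \eqref{octic}, which also has degree six in each variable, so the two
agree. The octic is thus irreducible and birational over $\IQ$ to the
Painlev\'e curve.

\smallskip\noindent\emph{Singularities.}
The leading form $9p^2q^2(p^2+q^2)^2$ has no triple factor, so the points at
infinity have multiplicity at most two. On the axis $q=0$ the equation is
$4(p^2+1)(p^4+p^2+4)=0$, with simple roots, so the octic is smooth there, and
likewise on $p=0$. Off the axes, $p^2$ and $\sigma$ are local coordinates. For
each fixed $\sigma$ the left side of \eqref{short} is a polynomial of degree at
most two in $p^2$. It is nonzero because $9\sigma^2+14\sigma+41$ is coprime to
$(\sigma+1)(\sigma^2+\sigma+4)$. So the multiplicity is again at most two.

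\smallskip\noindent\emph{The curve is not hyperelliptic.}
By Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti}, a function field with
two distinct subfields of index two, of genera $g_1$ and $g_2$, has genus at
most $2g_1+2g_2+1$. Our field has the index two subfield $\IC(j,q)$, of genus
two by \eqref{p2q2}. If it were hyperelliptic its genus would be at most five,
whereas it is seven. This proves part (2).

\smallskip\noindent\emph{Symmetries.}
The Okamoto symmetries $(a,A)\leftrightarrow(b,B)$ and $C\mapsto-C$ fix $j$, and
send $(p,q)$ to $(-p,q)$ and $(-p,-q)$. The symmetry $B\mapsto-B$ fixes $c$ and
negates $\nu$, so it sends $j$ to $5/j$.

The cubic $E_2$ has the further involution $(a,b,c)\mapsto(1/a,1/b,1/c)$ (noted
in other coordinates in \cite{Conte}). By \eqref{elim},
$h(1/z)=h(z)/\lambda$ for $z=a,b,c$. So it extends to an involution $\iota$ of
$K$ which fixes $(A:B:C)$ and commutes with $S_4$. It inverts $\lambda$ and
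$\zeta$, and hence fixes the cross-ratio $t$. It inverts $c$ and fixes $AB/C^2$,
so by \eqref{even} it sends $j$ to $-j$. The composite of $\iota$ with
$B\mapsto-B$ therefore sends $j$ to $-5/j$, and by \eqref{pq} it exchanges $p$
and $q$. In view of \eqref{gens2}, this proves part (3).

\heading{18 branch genus one $\Rightarrow$ 36 branch genus three.}

By (A) it only remains to see that the curve of solution 49 is hyperelliptic.
Let $y(t)$ be this solution, and $Y(T)$ the solution of $\rP_{1/3}$ given by
Proposition \ref{fold}(ii). As $y$ is at most quadratic over $\IC(Y,\tau)$,
$$36\le2\,[\IC(y,\tau):\IC(\tau)]\le4\,[\IC(Y,\tau):\IC(\tau)]
\le4\,[\IC(Y,T):\IC(T)].$$
So by (B), $Y(T)$ is again the solution on $E_2$. Thus
$(Y:Y-1:Y-T)=(\xi_1^2:\xi_2^2:\xi_3^2)$, where $(\xi_1:\xi_2:\xi_3)$ is the
right side of \eqref{main}. On the other hand the definition of $Y$ and $T$
gives
$$(Y:Y-1:Y-T)=\bigl((y+\tau)^2:(y-\tau)^2:(y-1)(y-t)\bigr).$$
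Consequently
$$v:=\frac{y^2-t}{(y-1)(y-t)}=\pm\frac{\xi_1\xi_2}{\xi_3^2},\qquad
w:=\frac{y^2+t}{(y-1)(y-t)}=\frac{\xi_1^2+\xi_2^2}{2\xi_3^2}.$$
The right sides are fixed by $(a,A)\leftrightarrow(b,B)$ and $C\mapsto-C$, that
is, by all sign changes of $p$ and $q$. So they lie in $\IC(p^2,q^2)=\IC(j)$,
and $\IC(v,w)$ is a rational field by L\"uroth's theorem. Since
$$(w-v)\,y^2-2(w-1)\,y+(w+v)=0,\qquad t=\frac{w-v}{w+v}\,y^2,$$
this field has index at most two in $\IC(y,t)$. The curve is therefore
hyperelliptic, and the theorem is proved. \qed

\begin{rmk}\label{rmk:iota}
No identification of the octic with the Painlev\'e curve makes its dihedral
group a subgroup of the Okamoto group $S_4$ itself. Every subgroup of order
eight in $S_4$ contains the Klein four-group of sign changes of $(A:B:C)$, with
quotient $E_2$ of genus one. The dihedral group of the octic has just two Klein
four-subgroups. Their fixed fields are $\IC(j)$, of genus zero, and
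$\IC(\sigma,pq)$, of genus two by \eqref{short}. Instead, the dihedral group
lies in $S_4\times\langle\iota\rangle$ and projects isomorphically onto the
subgroup of $S_4$ generated by \eqref{gens}.
\end{rmk}

\end{document}
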